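# The unstable intersection conjecture and general position for compacta

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the last open case of the unstable intersection conjecture: two 3-dimensional compacta with 4-dimensional product can be moved apart in $\mathbb R^5$. More generally, we determine the sharp bound for the dimension of a generic intersection of any finite number of compacta in any $\mathbb R^n$. We also extend Dranishnikov's extension theorem to all CW complexes with nilpotent fundamental group.

## 1. Introduction

A *compactum* is a compact metrizable space. A property of maps, or of tuples of maps, is *generic* if it holds on a dense $G_\delta$ set in the uniform topology. Compacta $X,Y$ *intersect unstably in* $\mathbb R^n$ if the pairs of maps $X\to\mathbb R^n$, $Y\to\mathbb R^n$ with disjoint images are dense. The unstable intersection conjecture says that this happens if and only if $\dim(X\times Y)\le n-1$.

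### Previous results

Dranishnikov and West [DW] proved necessity. Sufficiency was proved

- for $2\dim X+\dim Y\le 2n-2$ by Dranishnikov–Repovš–Ščepin and Spież–Toruńczyk [DRS1, ST] (see also [DR] for $n=4$);
- for $\dim X,\dim Y\le n-3$ by Dranishnikov [D3];
- by Levin [L] in all remaining cases except $\dim X=\dim Y=3$, $\dim(X\times Y)=4$, $n=5$.

I know of no later progress on that case. For $\dim X,\dim Y\le n-3$, Dranishnikov [D3] also proved that a generic intersection is empty or has dimension at most $\dim(X\times Y)-n$. The corresponding lower bound for two compacta is in [DRS2].

### New results

**Theorem A.** *For every $n$, compacta $X$ and $Y$ intersect unstably in $\mathbb R^n$ if and only if $\dim(X\times Y)\le n-1$.*

The new case is the one left open by Levin.

Fix $n\ge1$ and let $I=[0,1]$. For a nonempty compactum $X$ put
$$X^*=X\ \text{ if }\dim X\le n-2,\qquad X^*=I^{\min\{\dim X,\,n\}}\ \text{ otherwise.}$$
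We use the convention $\dim\emptyset=-1$.

**Theorem B.** *Let $X_1,\dots,X_r$ be nonempty compacta, and put*
$$d=\max\{-1,\ \dim(X_1^*\times\dots\times X_r^*)-(r-1)n\}.$$
*A generic tuple of maps $f_i:X_i\to\mathbb R^n$ satisfies $\dim\bigcap_i f_i(X_i)\le d$. On some nonempty open set of tuples, $\dim\bigcap_i f_i(X_i)\ge d$.*

This removes both the codimension restriction and the restriction $r=2$ from the intersection formula. The stars cannot be omitted. In Section 8 we use Theorem B to answer a question from [AMSW] about triple points.

Write $Z\preceq X$ if $\dim_GZ\le\dim_GX$ for every abelian group $G$, where $\dim_G$ is cohomological dimension. In the next theorem the set $T$ is fixed and may be wildly embedded.

**Theorem C.** *Let $n\ge5$, let $T\subset\mathbb R^n$ be compact, and let $X$ be a compactum with $\dim X\le n-2$. A generic map $f:X\to\mathbb R^n$ satisfies*
$$\dim_G(T\cap f(X))\le\max\{1,\dim_G(T\times X)-n\}\quad\text{for all }G,$$
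$$\dim(T\cap f(X))\le\max\{0,\dim(T\times X)-n\}.$$
*In particular, $f(X)\preceq X$ for generic $f$.*

The last assertion was known for $n\ge6$ [L, Proposition 4.5].

Write $X\tau K$ if every map from a closed subset of $X$ to $K$ extends over $X$.

**Theorem D.** *Let $X$ be a finite-dimensional compactum and $K$ a connected CW complex with nilpotent fundamental group. Then $X\tau K$ if and only if $\dim_{H_i(K)}X\le i$ for all $i\ge1$.*

This was known for simply connected complexes [D1], for nilpotent complexes [CD], and for the standard Moore spaces $M(\mathbb Z/m,1)$ [DL1, DL2]. We assume nothing about the action of $\pi_1$ on the higher homotopy groups. Theorem D solves Problems 3.4 and 5.1 of [L] and, for compacta, Problem 1.2 of [DL2].

### Method

We build on Levin's strategy. He makes the complement of a compactum simply connected by attaching 2-cells and 3-cells. He then factors the part of $X$ mapped to the new cells through a 3-dimensional compactum $Z\preceq X$. Placing $Z$ tamely in codimension three requires $n\ge6$.

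We make $Z$ two-dimensional. Section 3 uses fibrewise localization to obtain the necessary factorization theorem, and Section 4 shows that the 3-cells can be avoided.

## 2. Tools

"Complex" means CW complex, and $\mathbb Z_p=\mathbb Z/p$. We use Čech cohomology for compacta and their open subsets. For an integer $m$, the inequality $\dim_GX\le m$ means that $H^a_c(O;G)=0$ for all open $O\subset X$ and all $a>m$. The letter $U$ always denotes a nonempty convex open subset of $\mathbb R^n$.

Whether a map from a closed subset of $X$ to a complex extends over $X$ depends only on its homotopy class. The property $X\tau K$ passes to closed subsets of $X$.

### Quoted results

**(F1) Basic facts** [D4]. For $m\ge1$, $\dim_GX\le m$ is equivalent to $X\tau K(G,m)$. We have $\dim_GX\le\dim_{\mathbb Z}X$, and $\dim_{\mathbb Z}X=\dim X$ if $\dim X<\infty$. For $G\neq0$, $\dim_GX\le0$ is equivalent to $\dim X\le0$. If $\dim X\le m$ and $K$ is $(m-1)$-connected, then $X\tau K$.

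**(F2) Bockstein theory** [D4]. Let $\sigma$ be the family of groups $\mathbb Q,\mathbb Z_{(p)},\mathbb Z_p,\mathbb Z_{p^\infty}$. For a compactum $X$ we have $\dim_GX=\sup_{H\in\sigma(G)}\dim_HX$, where $\sigma(G)$ consists of

- $\mathbb Z_{(p)}$, if $G/\mathrm{Tor}\,G$ is not $p$-divisible;
- $\mathbb Q$, if $G/\mathrm{Tor}\,G$ is nonzero and divisible;
- $\mathbb Z_p$, if the $p$-primary subgroup of $G$ is not divisible;
- $\mathbb Z_{p^\infty}$, if that subgroup is nonzero and divisible.

Moreover, $\dim_{\mathbb Z_{p^\infty}}X\le\dim_{\mathbb Z_p}X\le\dim_{\mathbb Z_{p^\infty}}X+1$. If $\dim X<\infty$, then $\dim_FX\ge\dim X-1$ for some field $F$.

**(F3) Dranishnikov's extension theorem** [D1]. If $X$ is a compactum and $X\tau K$, then $\dim_{\tilde H_i(K)}X\le i$ for all $i$. The converse holds if $X$ is finite-dimensional and $K$ is simply connected.

**(F4) Generalized Eilenberg–Borsuk theorem** [DD]. Let $T$ be a compactum and let $K,L$ be countable complexes with $T\tau(K*L)$. Every map from a closed subset of $T$ to $K$ extends over an open set $W\subset T$ such that $(T\setminus W)\tau L$.

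**(F5) Unions and completions.** Let $T$ be a compactum. Let $K$ be $S^0$, or $K(G,m)$ with $G$ countable and $m\ge1$. If $S_j\subset T$ are compact and $S_j\tau K$ for $j=1,2,\dots$, then $(\bigcup S_j)\tau K$ by the countable union theorem. By [O], this union lies in a $G_\delta$ set $S\subset T$ with $S\tau K$. If $S\tau K$ and $(T\setminus S)\tau L$, then $T\tau(K*L)$ [Dy].

For $G\in\sigma$, let $M(G,1)$ be the standard 2-dimensional Moore complex with fundamental group $G$:

- for a subring of $\mathbb Q$, a telescope of circles, which is a $K(G,1)$;
- for $\mathbb Z_p$, a circle with a disc attached by a map of degree $p$;
- for $\mathbb Z_{p^\infty}$, the telescope for $\mathbb Z[1/p]$ with a disc attached to the first circle.

Put $M(G,m)=\Sigma^{m-1}M(G,1)$.

**(F6) Levin's factorization theorem** [L, Theorem 3.7]. Let $X$ be a finite-dimensional compactum such that $X\tau M(\mathbb Z_{p^\infty},1)$ whenever $\dim_{\mathbb Z_{p^\infty}}X=1$. Every map from $X$ to a finite complex $L$ can be approximated by a composite $X\to Z\to L$, where $Z$ is a compactum, $\dim Z\le\dim L$ and $Z\preceq X$.

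**(F7) Classical general position.** For a compact polyhedron $P\subset\mathbb R^n$, a generic tuple satisfies
$$\dim\Big(P\cap\bigcap f_i(X_i)\Big)\le\max\Big\{-1,\ \dim P-\sum(n-\dim X_i^*)\Big\}.$$
If $2\dim Z<n$, a generic map $Z\to\mathbb R^n$ is an embedding. For closed $A\subset X$, the restriction $C(X,\mathbb R^n)\to C(A,\mathbb R^n)$ is an open surjection.

### Products and complements

For a compactum $X$, choose a base $\mathcal B$ closed under finite intersections, and put
$$\mathcal H^b(X;G)=\bigoplus_{O\in\mathcal B}H_c^b(O;G),\qquad \mathcal H^b(X)=\mathcal H^b(X;\mathbb Z).$$
Except in Lemma 2.2 we take $\mathcal B$ countable, so that $\mathcal H^b(X)$ is countable. The universal coefficient formula gives
$$\mathcal H^b(X;G)\cong(\mathcal H^b(X)\otimes G)\oplus\mathrm{Tor}(\mathcal H^{b+1}(X),G).\tag{1}$$

**Lemma 2.1.** *For compacta $T,X$, we have $\dim_G(T\times X)\le c$ if and only if $\dim_{\mathcal H^b(X;G)}T\le c-b$ for all $b$.*

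*Proof.* By Mayer–Vietoris and continuity of $H_c^*$, cohomological dimension can be tested on any base closed under finite intersections. Use the sets $O'\times O$, with $O'\subset T$ open and $O\in\mathcal B$, and the Künneth formula
$$H_c^s(O'\times O;G)\cong\bigoplus_{a+b=s}H_c^a(O';H_c^b(O;G)).\qquad\square$$

We use three consequences freely.

- $Z\preceq X$ implies $Z\times Y\preceq X\times Y$.
- $\dim_G(X\times I^k)=\dim_GX+k$ for $X\ne\emptyset$ and $G\ne0$.
- $\dim(X\times Y)\ge\dim X+1$ for $X\neq\emptyset$ and $\dim Y\ge1$.

**Lemma 2.2.** *Let $X$ be a finite-dimensional compactum, let $B\subset\mathbb R^n$ be compact, and let $j\ge0$. Then $\dim(X\times B)\le n-1+j$ if and only if*
$$\dim_{\tilde H_i(U\setminus B)}X\le i+j\quad\text{for all }U\text{ and all }i\ge-1.$$
*In that case $U\setminus B$ is nonempty if $\dim X\ge j$, and connected if $\dim X\ge j+1$.*

*Proof.* Apply Lemma 2.1 with the base of $B$ formed by the sets $U\cap B$, and use Alexander duality, $\tilde H_i(U\setminus B)\cong H_c^{n-1-i}(U\cap B)$. The last assertion follows because $\tilde H_{-1}$ and $\tilde H_0$ are free. $\square$

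### Genericity

**Lemma 2.3.** *Let $T\subset\mathbb R^n$ be compact and $M$ a countable complex. There is a countable family of maps $\alpha:F_\alpha\to M$, with $F_\alpha\subset T$ closed, such that a closed set $S\subset T$ satisfies $S\tau M$ if and only if every $\alpha$ extends over $F_\alpha\cup S$. For $S=T\cap\bigcap f_i(X_i)$, each of these extension conditions is open in the tuple $(f_i)$.*

*Proof.* Take the finite unions of closures of members of a countable base of $T$. On each, take representatives of the countably many homotopy classes of maps to $M$. This family works because a partial map to $M$ extends over a neighbourhood of its closed domain.

An extension over $F_\alpha\cup S$ also extends over a neighbourhood $W$ in $T$. The condition $T\cap\bigcap f_i(X_i)\subset W$ is open by compactness. $\square$

Thus an upper bound on the dimension of an intersection defines a $G_\delta$ set of tuples. So does an upper bound on its $\dim_G$ for countable $G$. For such conditions, density implies genericity.

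**The simplexwise construction.** Given $f:X\to\mathbb R^n$ and $\varepsilon>0$, triangulate a cube containing $f(X)$ with mesh less than $\varepsilon$. List its simplices $\Delta_1,\dots,\Delta_N$ in order of nondecreasing dimension. Put
$$D_k=f^{-1}(\Delta_k),\qquad A_k=f^{-1}(\partial\Delta_k),$$
and let $U_k$ be the open $\varepsilon$-neighbourhood of $\Delta_k$.

Suppose $f'$ is defined on $D_{<k}=D_1\cup\dots\cup D_{k-1}$, with $f'(D_j)\subset U_j$ for $j<k$. Then $D_{<k}\cap D_k=A_k$ and $f'(A_k)\subset U_k$. Any extension of $f'|A_k$ to a map $D_k\to U_k$ continues the construction. The final map $f'$ is $2\varepsilon$-close to $f$.

A compactum $B\subset\mathbb R^n$ is *$X$-negligible* if the maps $X\to\mathbb R^n$ missing $B$ are dense. A *rational triangle* is the convex hull of three points of $\mathbb Q^n$, possibly degenerate. The next lemma is essentially known [D2, DRS2].

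**Lemma 2.4.** *Let $X$ be a nonempty finite-dimensional compactum and let $B\subset\mathbb R^n$ be compact.*

*(a) $B$ is $X$-negligible if and only if $X\tau(U\setminus B)$ for every $U$.*

*(b) If $B$ is $X$-negligible, then $\dim(X\times B)\le n-1$.*

*(c) If $\dim(X\times B)\le n-1$ and $B$ misses all rational triangles, then $B$ is $X$-negligible.*

*Proof.* (a) Sufficiency follows from the simplexwise construction. For necessity, extend a given map $h:A\to U\setminus B$ to $X\to U$, and approximate the extension by a map missing $B$. A close enough approximation has values in $U\setminus B$, and its restriction to $A$ is homotopic there to $h$.

(b) Combine (a), (F3) and Lemma 2.2.

(c) Rational points of $U$ are joined by segments missing $B$. Every loop in $U\setminus B$ is homotopic to a polygon with rational vertices, and this can be coned off from a rational point of $U$. So $U\setminus B$ is simply connected. Apply Lemma 2.2, (F3) and (a). $\square$

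## 3. Moore spaces of degree one

In Sections 3 and 4, $X$ is a finite-dimensional compactum and $A$ denotes a closed subset of $X$.

**Lemma 3.1.** *Let $q:E\to B$ be a map of complexes, with $B$ connected. Suppose its homotopy fibre is equivalent to a complex $\Phi$ with $X\tau\Phi$. If $h:A\to E$ and $qh$ extends over $X$, then $h$ extends over $X$.*

*Proof.* By homotopy invariance and the theory of minimal fibrations [GZ], we may take $q$ to be a locally trivial bundle whose fibre is a complex equivalent to $\Phi$. Cover $X$ by finitely many closed sets which the extension of $qh$ maps into trivializing neighbourhoods. Extend the partial lift $h$ over these sets one at a time. $\square$

Call a map $q:E\to E^\flat$ of connected complexes a *$p$-inversion* if it is an isomorphism on $\pi_1$ and induces the localization $\pi_kE\to\pi_kE\otimes\mathbb Z[1/p]$ for every $k\ge2$. Every connected complex has one, namely the fibrewise localization of $E\to K(\pi_1E,1)$ [BK, I.8 and Chapter V]. It is obtained by applying a functorial localization to the universal cover and taking the Borel construction.

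**Lemma 3.2.** *Suppose $\dim_{\mathbb Z_{p^\infty}}X\le1$, and let $q:E\to E^\flat$ be a $p$-inversion. If $h:A\to E$ and $qh$ extends over $X$, then $h$ extends over $X$.*

*Proof.* By (F2), $\dim_HX\le2$ for every abelian $p$-group $H$, and $\dim_HX\le1$ if $H$ is also divisible.

The homotopy fibre $\Phi$ of $q$ is connected. Its fundamental group is the divisible abelian $p$-group $\pi_2E\otimes\mathbb Z_{p^\infty}$, so $X\tau K(\pi_1\Phi,1)$.

The higher homotopy groups of $\Phi$ are $p$-groups. By Serre's theorem, so are the reduced homology groups of its universal cover $\tilde\Phi$. Hence $X\tau\tilde\Phi$ by (F3). Lemma 3.1, applied to $\Phi\to K(\pi_1\Phi,1)$, gives $X\tau\Phi$. Now apply Lemma 3.1 to $q$. $\square$

Call a loop $\gamma:S^1\to K$ *$X$-trivial* if $\gamma\circ a$ extends over $X$ for every closed $A\subset X$ and every $a:A\to S^1$. For the loop $\mathbb RP^1\subset\mathbb RP^2$, this property is an intermediate step in [DL1].

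**Lemma 3.3.** *Let $K'$ be obtained from $K$ by attaching 2-cells along $X$-trivial loops. If $h:A\to K$ extends to a map $X\to K'$, then it extends to a map $X\to K$.*

*Proof.* An extension $\varphi:X\to K'$ meets only finitely many new open cells. Discard the others. Choose a small concentric closed disc $D$ in each remaining new cell. Let $\rho$ be the radial retraction onto $K$ of the complement of the interiors of these discs.

On $\varphi^{-1}(\partial D)$, the map $\rho\varphi$ factors through the attaching loop. So it extends to a map $\varphi^{-1}(D)\to K$. Use these extensions on the sets $\varphi^{-1}(D)$, and use $\rho\varphi$ elsewhere. $\square$

**Proposition 3.4.** *If $G\in\sigma$, $m\ge1$ and $\dim_GX\le m$, then $X\tau M(G,m)$.*

*Proof.* For $m\ge2$ use (F3). For $m=1$ and $G\subset\mathbb Q$ use (F1). So let $G$ be $\mathbb Z_p$ or $\mathbb Z_{p^\infty}$, and put $M=M(G,1)$. In both cases $\dim_{\mathbb Z_{p^\infty}}X\le1$.

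*Step 1: every loop in $M$ is $X$-trivial.* Let $q:M\to M^\flat$ be a $p$-inversion. If $W$ is a $G$-module on which $p$ is invertible, then $H^k(G;W)=0$ for $k\ge2$. Indeed, the finite subgroups of $G$ have no positive-degree cohomology with coefficients in $W$. For $G=\mathbb Z_{p^\infty}$, apply the Milnor exact sequence to their increasing union.

The obstructions to constructing a map $s:K(G,1)\to M^\flat$ inducing the identity on $\pi_1$ lie in $H^{k+1}(G;\pi_kM^\flat)$, $k\ge2$. These groups vanish, so $s$ exists.

For every loop $\gamma$ in $M$, the loop $q\gamma$ factors through $s$ up to homotopy. Since $X\tau K(G,1)$, the map $q\gamma a$ extends over $X$ for every $a:A\to S^1$. By Lemma 3.2, so does $\gamma a$.

*Step 2.* Attach 2-cells to $M$ to obtain a simply connected complex $N$, and let $N\to N^\flat$ be a $p$-inversion. The composite $M\to N\to N^\flat$ is null-homotopic. This is because $M$ is 2-dimensional, $N^\flat$ is simply connected, and $H^2(M;W)=0$ for every constant coefficient $\mathbb Z[1/p]$-module $W$.

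By Lemma 3.2, every map $A\to M$ therefore extends to $X\to N$. By Step 1 and Lemma 3.3, it extends to $X\to M$. $\square$

The case $M(\mathbb Z_p,1)$ was proved differently in [DL2]. The case $M(\mathbb Z_{p^\infty},1)$ is new, and it shows that the extra hypothesis in (F6) always holds.

**Corollary 3.5.** *Every map from a finite-dimensional compactum $X$ to a finite complex $L$ can be approximated by a composite $X\to Z\to L$, where $Z$ is a compactum, $\dim Z\le\dim L$ and $Z\preceq X$.*

## 4. Two-cells suffice

**Proposition 4.1.** *Let $K$ be a connected complex with $\dim_{H_i(K)}X\le i$ for all $i\ge1$. Let $K'$ be a simply connected complex obtained from $K$ by attaching 2-cells. Then every map $h:A\to K$ extends to a map $X\to K'$.*

In general $X\tau K'$ is false. It matters that $h$ takes values in $K$.

*Proof.* Put $H=H_2(K')$ and $C=H_2(K',K)$. Let $j:H\to C$ be the natural map and $F$ its image. The groups $C$ and $F$ are free, and there are exact sequences
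$$0\to H_2(K)\to H\to F\to0,\qquad 0\to F\to C\to H_1(K)\to0.\tag{2}$$

*Case 1: $\dim X\le3$.* Let $u\in H^2(K';H)=\mathrm{Hom}(H,H)$ correspond to the identity. The associated map $K'\to K(H,2)$ has 2-connected homotopy fibre. By (F1) and Lemma 3.1, it suffices to show that the class
$$\delta h^*u\in H^3(X,A;H)$$
vanishes.

The class $j_*u$ comes from the identity element of $H^2(K',K;C)=\mathrm{Hom}(C,C)$. It therefore restricts to zero on $K$, and so $j_*\delta h^*u=0$.

By hypothesis, $H^3(X,A;H_2(K))=0$ and $H^2(X,A;H_1(K))=0$. The coefficient sequences of (2) show that both maps
$$H^3(X,A;H)\to H^3(X,A;F)\to H^3(X,A;C)$$
are injective. Hence $\delta h^*u=0$.

*Case 2: arbitrary finite dimension.* We reduce to Case 1, following [L, Propositions 4.4 and 5.2]. Split $\pi_2K'=H$ as $H_2(K)\oplus F$, and attach 3-cells to $K'$ along a basis of $F$. The resulting complex $K^+$ is simply connected, and $H_i(K^+)\cong H_i(K)$ for $i\ge2$. By (F3), $h$ extends to $\varphi:X\to K^+$.

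Choose a finite subcomplex $L\subset K^+$ with $\dim L\le3$ and $\varphi(X)\subset K\cup L$. Put $X'=\varphi^{-1}(L)$ and $A'=\varphi^{-1}(L\cap K)$. Let $\rho:N\to L\cap K$ be a retraction of a closed neighbourhood of $L\cap K$ in $L$.

By Corollary 3.5, approximate $\varphi|X'$ by a composite
$$X'\xrightarrow{\psi}Z\xrightarrow{\beta}L,\qquad \dim Z\le3,\quad Z\preceq X.$$
Make the approximation so close that $\beta\psi(A')\subset N$ and $\rho\beta\psi|A'\simeq\varphi|A'$ in $L\cap K$.

Case 1, applied to $Z$, extends $\rho\beta:\beta^{-1}(N)\to K$ to a map $Z\to K'$. Consequently $\varphi|A'$ extends to a map $X'\to K'$. Glue this extension to $\varphi|\varphi^{-1}(K)$. $\square$

### Proof of Theorem D

Necessity is (F3). For sufficiency, call a group $R$ *good* if $\dim_RX\le1$ and $R$ is $\mathbb Z_p$, $\mathbb Z_{p^\infty}$, or a subring of $\mathbb Q$. For good $R$ we have $X\tau M(R,1)$, by Proposition 3.4 or (F1).

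Since $M(R,1)$ is 2-dimensional, every homomorphism from $R$ to the fundamental group of a complex is induced by a map from $M(R,1)$. The loops in the image of such a homomorphism are therefore $X$-trivial.

Form $K'$ from $K$ by attaching a 2-cell for each homotopy class of $X$-trivial loops, and put $\Gamma=\pi_1K'$. An $X$-trivial loop in $K'$ is homotopic to a loop in $K$. That loop is $X$-trivial in $K$ by Lemma 3.3, and so it is null-homotopic in $K'$. Thus every homomorphism from a good group to $\Gamma$ is trivial.

Put $G=H_1(K)$, so that $\dim_GX\le1$. We use (F2) to show that every homomorphism $\theta:G\to\Gamma$ is trivial.

If the $p$-primary subgroup $G_p$ is not divisible, then $\mathbb Z_p$ is good, so $\Gamma$ has no $p$-torsion. If $G_p$ is nonzero and divisible, it is a sum of copies of the good group $\mathbb Z_{p^\infty}$. In either case $\theta$ kills $G_p$. So $\theta$ factors through $G/\mathrm{Tor}\,G$.

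If this quotient is nonzero, let $R\subset\mathbb Q$ be obtained from $\mathbb Z$ by inverting the primes by which the quotient is divisible. Then $R$ is good. The quotient is an $R$-module, hence is generated by images of $R$. So $\theta$ is trivial.

A nontrivial nilpotent group $\Gamma$ admits a nontrivial homomorphism $\Gamma^{\rm ab}\to\Gamma$. This is clear if $\Gamma$ is abelian. Otherwise use $x\mapsto[x,z]$, where $z$ lies in the second centre but not in the centre.

Our $\Gamma$ is nilpotent and $\Gamma^{\rm ab}$ is a quotient of $G$, so $\Gamma=1$. Proposition 4.1 and Lemma 3.3 now give $X\tau K$. $\square$

## 5. Intersection with a fixed compactum

The next lemma is the geometric form of Proposition 4.1.

**Lemma 5.1.** *Let $X$ be a finite-dimensional compactum. Let $V\subset U$ be a nonempty connected open set with $\dim_{H_i(V)}X\le i$ for all $i\ge1$. Let $h:A\to V$ be a map on a closed subset of $X$.*

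*There are a compactum $Z\preceq X$ with $\dim Z\le2$ and a nonempty open set $\mathcal E\subset C(Z,\mathbb R^n)$ with the following property. For each $e\in\mathcal E$, the map $h$ has an extension $\bar h:X\to U$ such that*
$$\bar h(X)\subset C\cup e(Z)\quad\text{for some compact }C\subset V.$$

*Proof.* Triangulate $V$ and attach 2-cells to obtain a simply connected complex $V'$. Extend the inclusion $V\subset U$ to $\iota:V'\to U$. By Proposition 4.1, $h$ extends to $\varphi:X\to V'$. Put $f=\iota\varphi$.

Choose a finite subcomplex $L\subset V'$ with $\dim L\le2$ and $\varphi(X)\subset V\cup L$. The closed sets $X_0=\varphi^{-1}(V)$ and $X_1=\varphi^{-1}(L)$ cover $X$, and $A\subset X_0$. The compact set $f^{-1}(U\setminus V)$ misses $X_0$. Choose $\lambda:X\to[0,1]$ equal to $0$ on $X_0$ and to $1$ on an open neighbourhood $O$ of $f^{-1}(U\setminus V)$.

Take $\eta>0$ so small that the $\eta$-neighbourhood of $f(X)$ lies in $U$ and that of $f(X\setminus O)$ lies in $V$. Corollary 3.5, applied to $\varphi|X_1$, gives a map $\psi:X_1\to Z$, with $\dim Z\le2$ and $Z\preceq X$, for which the open set
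$$\mathcal E=\{e:Z\to\mathbb R^n:\ |e\psi-f|<\eta\text{ on }X_1\}$$
is nonempty.

For $e\in\mathcal E$, put $\bar h=f$ on $X_0$ and $\bar h=(1-\lambda)f+\lambda\, e\psi$ on $X_1$. Then $\bar h(X)\subset U$, $\bar h(O)\subset e(Z)$, and $C=\bar h(X\setminus O)\subset V$. $\square$

### Proof of Theorem C

If $\dim X\le0$, a generic map is an embedding and the assertions are clear. Assume $\dim X\ge1$ and $T\ne\emptyset$. Consider the following countably many triples $(G,m,M)$:

- $G\in\sigma$, $m=\max\{1,\dim_G(T\times X)-n\}$ and $M=M(G,m)$;
- $G=\mathbb Z$, $m=0$ and $M=S^0$, provided $\dim(T\times X)\le n$.

In each case $\dim_G(T\times X)\le n+m$. By (F1)–(F3), both inequalities of the theorem follow once we show, for each triple, that $(T\cap f(X))\tau M$ for generic $f$. The assertion $f(X)\preceq X$ then follows by exhausting $\mathbb R^n$ with cubes $T$. Fix a triple.

*Step 1. Every map $\alpha:F\to M$, with $F\subset T$ closed, extends over $T\setminus B$ for some compact $B\subset T\setminus F$ with $\dim(B\times X)\le n-1$.*

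Since $\dim X\le n-2$, there is a connected countable complex $L$, a wedge of Moore complexes, with
$$\tilde H_j(L)=\mathcal H^{n-1-j}(X)\quad\text{for all }j.$$
The join $M*L$ is simply connected. By (1),
$$\tilde H_k(M*L)\cong\tilde H_{k-m-1}(L;G)\cong\mathcal H^{n+m-k}(X;G).$$
Lemma 2.1 and (F3) give $T\tau(M*L)$. By (F4), $\alpha$ extends off a compactum $B$ with $B\tau L$. By (F3), $\dim_{\mathcal H^b(X)}B\le n-1-b$ for all $b$. Lemma 2.1 finishes the step.

*Step 2. If $Z\preceq X$ and $\dim Z\le2$, then a generic $e:Z\to\mathbb R^n$ satisfies $(T\cap e(Z))\tau M$.*

Since $n\ge5$, a generic $e$ is an embedding, and then $T\cap e(Z)\cong e^{-1}(T)$.

Suppose that every $U\setminus T$ is nonempty (put $j=0$), or that every $U\setminus T$ is nonempty and connected (put $j=1$). We claim that generically
$$\dim e^{-1}(T)\le\max\{-1,\dim Z-j-1\}.\tag{3}$$
By the classical decomposition and enlargement theorems, there is a $\sigma$-compact set $Z'\subset Z$ with $\dim Z'\le j$ whose complement satisfies this bound. By Lemma 2.4(a), each compact subset of $Z'$ can be moved off $T$. Thus $e(Z')\cap T=\emptyset$ for generic $e$, which proves (3).

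There are four cases.

- If $m\ge2$, then $M$ is simply connected, and $\dim Z\le2$ suffices.
- If $m=1$ and $T$ has an interior point, then $n+\dim_GX\le\dim_G(T\times X)\le n+1$. So $\dim_GZ\le1$, and $Z\tau M$ by Proposition 3.4.
- If $m=1$ and $T$ has no interior point, then (3) with $j=0$ gives $\dim e^{-1}(T)\le1$. This suffices because $M$ is connected.
- If $m=0$, then $\dim(T\times X)\le n$. By Lemma 2.2, (3) holds with $j=0$, and with $j=1$ when $\dim X\ge2$. Since $\dim Z\le\min\{2,\dim X\}$, we get $\dim e^{-1}(T)\le0$.

*Step 3. Density.* By Lemma 2.3, it suffices to fix $\alpha:F\to M$ and to approximate a given $f$ by a map $f'$ such that $\alpha$ extends over $F\cup(T\cap f'(X))$.

Use the simplexwise construction. Suppose that $f'$ is defined on $D_{<k}$ and that $\alpha$ has been extended over
$$F'=F\cup(T\cap f'(D_{<k})).$$
By Step 1, extend it further over $T\setminus B$, where $B\subset T\setminus F'$ is compact and $\dim(B\times X)\le n-1$. Then $f'(A_k)$ lies in $V=U_k\setminus B$.

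By Lemma 2.2, Lemma 5.1 applies to $D_k$, $V\subset U_k$ and $f'|A_k$. Choose $e\in\mathcal E$ as in Step 2. We obtain an extension $f':D_k\to U_k$ with
$$f'(D_k)\subset C\cup e(Z),\qquad C\cap B=\emptyset.$$
The extension of $\alpha$ is already defined on the compact set $F'\cup(T\cap C)$. Its restriction to that set extends over $T\cap e(Z)$, because $(T\cap e(Z))\tau M$. This completes the inductive step. $\square$

## 6. Proof of Theorem A

Necessity is [DW]. Suppose that $X,Y$ are nonempty and $\dim(X\times Y)\le n-1$. If one of them is 0-dimensional, (F7) applies. Otherwise $1\le\dim X,\dim Y\le n-2$. For $n\le4$ we then have $2\dim X+\dim Y\le2n-2$, the known range quoted in Section 1. So assume $n\ge5$.

Let $f:X\to\mathbb R^n$, $g:Y\to\mathbb R^n$ and $\varepsilon>0$ be given. We construct $f'$ simplexwise. At each of the $N$ steps we change $g$ by less than $\varepsilon/N$, and we keep $g(Y)$ disjoint from the image of the part of $f'$ already defined.

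At step $k$, first use Theorem C to perturb $g$ so that $g(Y)\preceq Y$, keeping $g(Y)\cap f'(D_{<k})=\emptyset$. Then $\dim(X\times g(Y))\le n-1$. By Lemma 2.2, Lemma 5.1 applies to $D_k$, $V=U_k\setminus g(Y)$ and $f'|A_k$.

Since $\dim Z\le2$ and $n\ge5$, by (F7) we can choose $e\in\mathcal E$ to be an embedding whose image misses all rational triangles. We obtain an extension $f':D_k\to U_k$ with
$$f'(D_k)\subset C\cup e(Z),\qquad C\cap g(Y)=\emptyset.$$

As $e(Z)\cong Z\preceq X$, we have $\dim(e(Z)\times Y)\le n-1$. By Lemma 2.4(c), $e(Z)$ is $Y$-negligible. Move $g$ off $e(Z)$ by a perturbation so small that its image still misses the compact set $C\cup f'(D_{<k})$. This completes the step.

After $N$ steps the two images are disjoint. $\square$

## 7. Proof of Theorem B

Put $\delta=\dim\prod X_i^*-(r-1)n$, so that $d=\max\{-1,\delta\}$.

### The upper bound

By Lemma 2.3 it suffices to prove density.

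Dimension is additive under products with cubes and with nonempty compacta of dimension at most one. So (F7) gives the result unless at least two of the $X_i$ satisfy $2\le\dim X_i\le n-2$. Assume that two do. Then $n\ge4$.

If $n=4$, let $X_1,X_2$ be two such compacta. If some other $X_i$ has dimension less than 4, then (F7) makes the intersection empty. Otherwise $\delta=\dim(X_1\times X_2)-4$. Use (F7) when $\delta=0$ and Theorem A when $\delta=-1$.

Now let $n\ge5$. Let $X_1,\dots,X_q$, with $q\ge2$, be the compacta of dimension at most $n-2$. Let $s$ be the number of those of dimension $n-1$. Put $P_k=X_1\times\dots\times X_k$, with $P_0$ a point. Then
$$\delta=\dim P_q-s-(q-1)n.$$

Fix a tuple to be approximated, and a cube containing all its images in its interior. Approximate each map of an $(n-1)$-dimensional $X_i$ by a map into a finite union of hyperplanes. After small translations, the intersection of these $s$ unions is empty or has dimension at most $n-s$, and none of the hyperplanes contains a rational point.

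Let $T_0$ be the part of this intersection in the cube; for $s=0$ it is the whole cube. We may assume $T_0\ne\emptyset$. Put
$$T_k=T_0\cap f_1(X_1)\cap\dots\cap f_k(X_k).$$
It suffices to show that $\dim T_q\le d$ for a dense set of $(f_1,\dots,f_q)$.

We claim that for $0\le k<q$, a generic $(f_1,\dots,f_k)$ satisfies, for all $G\ne0$,
$$\dim_GT_k\le\max\{1,\ \dim_GP_k-s-(k-1)n\},\tag{4}$$
$$\dim_G(T_k\times X_{k+1})\le\max\{n-1,\ \dim_GP_{k+1}-s-(k-1)n\}.\tag{5}$$

Inequality (4) holds for $k=0$.

To deduce (5) from (4), suppose $H=\mathcal H^b(X_{k+1};G)$ is nonzero. Then $b\le n-2$, and $b+\dim_HP_k\le\dim_GP_{k+1}$ by Lemma 2.1. So (4), with coefficients $H$, bounds $b+\dim_HT_k$ by the right side of (5). Lemma 2.1 now gives (5).

By Theorem C, (5) implies (4) for $k+1$ on a dense set of tuples. By Lemma 2.3 and (F2), it then holds generically. This proves the claim.

For $k=q-1$ and $G=\mathbb Z$, inequality (5) reads
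$$\dim(T_{q-1}\times X_q)\le n+d.$$
If $d\ge0$, Theorem C gives $\dim T_q\le d$ for generic $f_q$.

Suppose $d=-1$. If $q=2$ and $s=0$, apply Theorem A. Otherwise $q\ge3$ or $s\ge1$. When $s\ge1$, each rational triangle meets $T_0$ in a polyhedron of dimension at most 1. So in both cases (F7) shows that a generic $T_{q-1}$ misses all rational triangles. By Lemma 2.4(c), $T_{q-1}$ is then $X_q$-negligible. Hence $T_q=\emptyset$ for a dense set of tuples. $\square$

### The lower bound

The use of negligible sets below follows an idea of [DRS2].

**Lemma 7.1.** *Let $T\subset\mathbb R^n$ be compact, $X$ a nonempty compactum, $G\ne0$ a countable abelian group, and $m\ge-1$. If the maps $f:X\to\mathbb R^n$ with $\dim_G(T\cap f(X))\le m$ are dense, then $\dim_G(T\times X^*)\le n+m$.*

*Proof.* Let $B$ be an $X$-negligible compactum. If $\dim X\ge n$, then $B=\emptyset$. Indeed, some map $X\to\mathbb R^n$ has a stable value, and this value can be translated to any point. If $\dim X\le n-1$, then $\dim(B\times X)\le n-1$ by Lemma 2.4(b). For $\dim X=n-1$ this gives $\dim B\le0$.

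In every case $\dim(B\times X^*)\le n-1$. Taking $B=T$ settles the case $m=-1$.

If $m=0$, replace $G$ by $\mathbb Z$, as (F1) permits, and put $K=S^0$. If $m\ge1$, put $K=K(G,m)$. Choose a dense sequence of maps $f_j$ with $(T\cap f_j(X))\tau K$. By (F5), all the sets $T\cap f_j(X)$ lie in a $G_\delta$ set $S\subset T$ with $S\tau K$. Then $T\setminus S$ is a countable union of $X$-negligible compacta.

If $\dim X\ge n$, then $S=T$ and $\dim_GT\le m$. If $\dim X=n-1$, then $(T\setminus S)\tau S^0$. So $T\tau(K*S^0)$, and $\dim_GT\le m+1$ by (F3). The lemma follows in these two cases.

Let $\dim X\le n-2$, and put $H^b=\mathcal H^b(X)$ for $0\le b\le n-2$. Lemma 2.1 and (F5) give $(T\setminus S)\tau K(H^b,n-1-b)$, and hence
$$T\,\tau\,\big(K*K(H^b,n-1-b)\big).$$
The homology of this join has a direct summand $H^b\otimes G$ in degree $n+m-b$. It has a direct summand $\mathrm{Tor}(H^b,G)$ in degree $n+m-b+1$. By (F3) and (1),
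$$\dim_{\mathcal H^b(X;G)}T\le n+m-b\quad\text{for all }b.$$
Apply Lemma 2.1. $\square$

Now suppose that $t\ge-1$ and that the tuples with $\dim\bigcap f_i(X_i)\le t$ are dense, hence generic. We show that $\delta\le t$. Applied with $t=d-1$, this proves the second assertion of Theorem B, which is trivial when $d=-1$.

For $0\le k\le r$ put
$$S_k=I^n\cap\bigcap_{i\le k}f_i(X_i),\qquad Q_k=\prod_{i>k}X_i^*,\qquad c_k=t+(r-k)n.$$
We prove by downward induction that a generic $(f_1,\dots,f_k)$ satisfies
$$\dim(S_k\times Q_k)\le c_k.\tag{6}$$
For $k=r$ this follows from the hypothesis.

Assume (6) for $k$. By the Kuratowski–Ulam theorem, for generic $(f_1,\dots,f_{k-1})$ it holds for a dense set of maps $f_k$. Let $G=\mathcal H^b(Q_k)$ be nonzero. Then $b\le(r-k)n$, so $c_k-b\ge-1$. By Lemma 2.1, these maps $f_k$ satisfy
$$\dim_G(S_{k-1}\cap f_k(X_k))\le c_k-b.$$
Lemma 7.1 gives $\dim_G(S_{k-1}\times X_k^*)\le c_{k-1}-b$. By Lemma 2.1 again, (6) holds for $k-1$.

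For $k=0$, inequality (6) says $n+\dim\prod X_i^*\le t+rn$. That is, $\delta\le t$. $\square$

## 8. Maps without multiple points

An *$r$-fold point* of a map is a point with at least $r$ preimages.

**Corollary 8.1.** *Let $r\ge2$, and let $X$ be a compactum with $\dim X\le n-2$. The maps $X\to\mathbb R^n$ without $r$-fold points are dense if and only if $\dim X^r<(r-1)n$.*

*Proof.* We may assume $\dim X>0$. The space $\Omega\subset X^r$ of tuples of distinct points is a countable union of products of pairwise disjoint closed sets. By Theorem B, the last sentence of (F7), and Baire's theorem, the maps in question are dense if and only if each of these products has dimension less than $(r-1)n$. This is equivalent to $\dim\Omega<(r-1)n$.

The complement of $\Omega$ is a finite union of copies of $X^{r-1}$, and $\dim X^{r-1}<\dim X^r$. The countable sum theorem gives $\dim\Omega=\dim X^r$. $\square$

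Avvakumov, Mabillard, Skopenkov and Wagner [AMSW] ask whether $\dim X^3<6k$ is equivalent to the density of maps $X\to\mathbb R^{3k}$ without triple points.

**Corollary 8.2.** *This equivalence holds for all compacta when $k\ge2$, and fails when $k=1$.*

*Proof.* Put $n=3k$. Corollary 8.1 covers the case $\dim X\le n-2$.

If $\dim X\ge n-1$, then $X$ contains three disjoint closed sets of dimension at least $n-1$. To find them, take preimages of disjoint subcubes under an essential map onto $I^{n-1}$. For these sets Theorem B has $d\ge n-3\ge0$, so the maps without triple points are not dense.

For $k\ge2$, the inequality $\dim X^3<6k$ also fails for such $X$. This is clear if $\dim X=\infty$. Otherwise, (F2) and the Künneth formula over a field give $\dim X^3\ge3(3k-2)\ge6k$.

For $k=1$, take Boltyanskii's compactum with $\dim X=2$ and $\dim X^2=3$ (see [D4]). It has $\dim X^3\le5$, but by the above its maps to $\mathbb R^3$ without triple points are not dense. $\square$

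Three copies of this compactum in $\mathbb R^3$ also show that Theorem B is false without the stars.
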